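\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cov}{\operatorname{cov}}
\def\cU{{\mathcal U}}\def\cN{{\mathcal N}}\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}\def\cG{{\mathcal G}}\def\RR{{\mathbb R}}
\def\vep{\varepsilon}

\title{Sharp regularity of the topological entropy of Lorenz-like flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Yang showed that Lorenz-like classes are entropy expansive and have positive entropy, which varies continuously under extra hypotheses. We make this quantitative for $C^1$ flows with arbitrary singularities: we count orbits uniformly in the vector field, and prove that the entropy is H\"older continuous with an explicit exponent $\gamma/N$, up to any loss. For robustly transitive attractors with two-dimensional center bundle and a unique measure of maximal entropy, the entropy is locally $\alpha$-H\"older, $0<\alpha\le1$, if and only if $\alpha<\gamma$. It is differentiable when $\gamma>1$.
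\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The attractor that Lorenz~\cite{L} found for the system
$$\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z$$
persists under perturbation~\cite{Tu}, and so do its geometric models. These models are not structurally stable~\cite{GW}: orbits appear and disappear when a separatrix of the singularity moves. So there is no conjugacy through which to compare the entropies of nearby flows. We determine how regular the entropy nevertheless is.

\begin{definition}
A compact invariant set of a $C^1$ flow $\phi_t$ on a closed manifold $M$ is \emph{sectional-hyperbolic} if it has a dominated splitting $E\oplus F$, $\dim F\ge2$, such that $\Phi_t=D\phi_t$ uniformly contracts $E$ and multiplies the area of each plane in $F$ by at least $ce^{\lambda t}$, where $c,\lambda>0$. It is a \emph{Lorenz-like class} if it is also a Lyapunov stable chain recurrent class with singular and regular points.
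\end{definition}

Yang~\cite{Y} proved that a Lorenz-like class has positive entropy and that the flow is entropy expansive near it. For quasi attractors with hyperbolic singularities he deduced that the entropy is continuous. Pacifico, Yang and Yang~\cite{PYY1} extended entropy expansiveness and continuity to sectional-hyperbolic sets with hyperbolic singularities. They later obtained a unique measure of maximal entropy for an open and dense set of attractors~\cite{PYY2}, and treated multi-singular hyperbolic classes~\cite{PYY3}. With Zheng they counted periodic orbits, assuming that all of them are homoclinically related~\cite{PYYZ}. For generic flows, Lyapunov stability is no longer needed for positivity~\cite{LPYYZ}. To our knowledge, these works give no modulus of continuity.

For a compact set $U$ and a vector field $Y$, let $\Lambda_Y$ be the maximal invariant set in $U$, and $h(Y)$ its topological entropy. Our only standing assumption on the $C^1$ field $X$ is
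\begin{equation}\tag{H}
\Lambda_X\subset\operatorname{int}U,\qquad \Lambda_X\text{ is sectional-hyperbolic},\qquad h(X)>0.
\end{equation}
The singularities may be non-hyperbolic and infinite in number. Every Lorenz-like class has arbitrarily small neighborhoods $U$ satisfying (H), by~\cite{Co} and~\cite[Theorem A]{Y}.

Put $d_T(x,y)=\max_{0\le t\le T}d(\phi^Y_tx,\phi^Y_ty)$. Given $\rho>0$, let $\cov(H,T)$ be the least number of sets of $d_T$-diameter at most $\rho$ that cover $H\subset\Lambda_Y$.

\begin{main}\label{A}
Under (H), the number $N$ of ergodic measures of maximal entropy of the flow on $\Lambda_X$ is finite. For every small $\rho$ there are $C>0$ and a $C^1$ neighborhood of $X$ in which every $Y$ is $\rho$-entropy expansive on $\Lambda_Y$ and satisfies
$$e^{h(Y)T}\le\cov(\Lambda_Y,T)\le C\,T^{N-1}e^{h(Y)T}\qquad\text{for all }T\ge1.$$
\end{main}

For a singularity $\sigma\in\Lambda_X$, let $\lambda_1(\sigma)\le\lambda_2(\sigma)\le\cdots$ be the real parts of the eigenvalues of $DX(\sigma)|_F$. Let $\kappa$ be the maximum of $0$ and the numbers $-\lambda_1(\sigma)$. If $\dim F=2$, let $\chi=\lim_{t\to\infty}\frac1t\log\max_{\Lambda_X}|\det\Phi_t|_F|$. With the convention $1/0=\infty$, define
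$$\gamma=h(X)\Big(\frac1\kappa+\frac1\chi\Big)\ \text{ if }\dim F=2,\qquad \gamma=\frac{h(X)}\kappa\ \text{ if }\dim F\ge3 .$$
We write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the $C^0$ and $C^1$ norms.

\begin{main}\label{B}
Assume (H) and let $0<\alpha<\min\{1,\gamma/N\}$. There is $C$ such that
$$|h(Y)-h(Z)|\le C\|Y-Z\|_0^\alpha$$
for all $Y,Z$ in a $C^1$ neighborhood of $X$. If $N=1$ and $\gamma>1$, this holds with $\alpha=1$.
\end{main}

If $N=1$, the measure of maximal entropy $\mu$ has an Oseledets splitting $E\oplus\RR X\oplus E^u$. Let $\theta$ be the measurable $1$-form with $\theta(X)=1$ and kernel $E\oplus E^u$.

\begin{main}\label{C}
Assume (H), $N=1$ and $\gamma>1$. Then $\theta\in L^1(\mu)$ and, as $Y,Z\to X$ in $C^1$,
$$h(Z)-h(Y)=h(X)\int\theta(Z-Y)\,d\mu+o(\|Z-Y\|_1).$$
\end{main}

A hyperbolic singularity $\sigma$ with $\lambda_1<0$ is \emph{one-sided} if $\Lambda_X$ meets only one component of $W^s_{loc}(\sigma)\setminus W^{ss}_{loc}(\sigma)$, as in the geometric Lorenz attractor.

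\begin{main}\label{D}
Assume (H), that $\dim F=2$, that the singularities in $\Lambda_X$ are hyperbolic, and that $\Lambda_Y$ is a transitive attractor for all $Y$ near $X$. If $\gamma\le1$, every $C^1$ neighborhood of $X$ contains fields $Y$ and $Z_k$ with
$$\|Z_k-Y\|_0\to0\qquad\text{and}\qquad\frac{h(Z_k)-h(Y)}{\|Z_k-Y\|_0^{\gamma}}\to\infty .$$
If all singularities are one-sided, one can take $Z_k=Y+\vep_k\xi$ with a fixed $C^\infty$ field $\xi$.
\end{main}

Theorems~\ref{B} and~\ref{D} together give the exact range of exponents.

\begin{maincor}\label{E}
Let $X$ be as in the first sentence of Theorem~\ref{D}, with $N=1$, and let $0<\alpha\le1$. Then $h$ is $\alpha$-H\"older for the $C^0$ distance on some $C^1$ neighborhood of $X$ if and only if $\alpha<h(X)(1/\kappa+1/\chi)$.
\end{maincor}

\begin{remark}
By~\cite{PYY2,Tu}, the corollary covers an open and dense set of such attractors, and the classical Lorenz attractor. Both regimes occur for geometric Lorenz attractors. A long return time makes $\gamma$ small, and slowing the flow near the singularity makes it large. We do not know whether $\gamma/N$ is optimal when $N\ge2$ or $\dim F\ge3$. For two-sided singularities we prove optimality only for the $C^0$ distance.
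\end{remark}

For Anosov flows the entropy is always differentiable~\cite{KKW}. Exponents given by an entropy divided by a Lyapunov exponent are known for interval maps~\cite{BR,Ti,DM}; the term $h/\kappa$ is due to the singularity.

Here is where $\gamma$ comes from. An orbit that stays near $\sigma$ for a time $D/\kappa$ leaves at distance $e^{-D}$ from $W^u(\sigma)$, and a perturbation of size $\vep$ changes this time by about $\vep e^D$. If $\dim F=2$, the orbit must then follow a separatrix for a time $D/\chi$. When $N=1$, Theorem~\ref{A} makes the probability of so long a forced itinerary at most about $e^{-\gamma D}$.

The proofs use Liao's scaled linear Poincar\'e flow and shadowing~\cite{Li}, weights in the manner of Gan~\cite{G}, and Yang's observation that the time drift in shadowing can be controlled~\cite{Y}. The counting follows ideas of Bowen and Climenhaga--Thompson~\cite{CT}, which were combined with Pliss times in~\cite{PYY2}.

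Theorem~\ref{A} is proved in Sections~\ref{s.exp} and~\ref{s.count}. Theorems~\ref{B}, \ref{C} and~\ref{D} are proved in Sections~\ref{s.holder}, \ref{s.diff} and~\ref{s.opt}. The appendix contains the proof of the shadowing lemma.

\section{Preliminary}\label{s.pre}

The fields $Y,Z$ lie in a $C^1$ neighborhood $\cU$ of $X$, which we shrink as needed, and $\vep=\|Y-Z\|_0$. Objects without superscript refer to $Y$. We write $f=\phi_1$, $x_t=\phi_t(x)$, $v(x)=|Y(x)|$ and $\hat Y=Y/v$. The number $V\ge1$ bounds all speeds, and $m(\cdot)$ is the conorm. Constants $c,C>0$ do not depend on $Y$, $Z$ or the orbit. A \emph{maximal measure} is an $f$-invariant probability on $\Lambda_Y$ of entropy $h(Y)$; it gives no mass to the singularities.

\subsection{Normalization}
Embed $M$ in $\RR^d$. Extend each field by lifting it horizontally to the normal bundle, adding a fixed strong normal contraction, and cutting off. This only adds the normal directions to $E$, so we may work in $\RR^d$. The splitting persists on $\Lambda_Y$ and is continuous in $(Y,x)$. Since $\Phi_{-t}Y(x)$ is bounded, $Y(x)\in F_x$.

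Fix $0<\delta<\lambda/20$. As $\lambda_1+\lambda_2\ge\lambda$, the singularities of $\Lambda_X$ with $|\lambda_1|\ge\delta$ are hyperbolic, hence finite in number. We split the singular set into finitely many compact \emph{pieces}, each with a rate $\kappa_i$:
\begin{itemize}
\item the \emph{neutral} piece $\{|\lambda_1|<\delta\}$, with $\kappa_i=\delta$;
\item \emph{Lorenz} pieces $\{\sigma\}$, where $\lambda_1\le-\delta$, with $\kappa_i=-\lambda_1(\sigma)$;
\item \emph{expanding} pieces $\{\sigma\}$, where $\lambda_1\ge\delta$, with $\kappa_i=0$.
\end{itemize}
Multiplying all fields by a constant multiplies $\lambda,\delta,h,\kappa,\chi$ by it and does not affect the theorems. For any large enough constant, we get $e^\delta\ge16$ and the following.
\begin{itemize}
\item[(N1)] On $\Lambda_Y$, $\|Df|_E\|\le\frac1{16}\min\{1,m(Df|_F)\}$. Areas in $F$ are multiplied by at least $e^{\lambda/2}$, and by at most $e^{\chi+\delta}$ if $\dim F=2$.
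\item[(N2)] Near a piece, $m(Df|_F)\ge e^{-\kappa_i-\delta}$. Near an expanding piece, $m(Df|_F)\ge4$.
\item[(N3)] On the other pieces, $X$ has an invariant splitting $F=F^1\oplus F^2$ with $\dim F^1=1$, $\|Df|_{E\oplus F^1}\|\le e^{2\delta}$ and $m(Df|_{F^2})\ge e^{\kappa_i+\lambda-3\delta}$.
\item[(N4)] If $\dim F=2$ and $x$ is near a Lorenz piece $\{\sigma\}$, then $d(x,\sigma_Y)\le Cv(x)$, $v(x_1)\le e^{\lambda_2+\delta}v(x)$ and $d(x_1,W^u_{loc}(\sigma_Y))\le e^{\lambda_1+\delta}d(x,W^u_{loc}(\sigma_Y))$.
\end{itemize}
Given a small $r>0$, a \emph{sojourn} is a maximal interval of integers on which $v(x_n)<r$. Together with its adjacent times, it takes place near a single piece.

\subsection{Entropy}
The field $Y$ is \emph{$\rho$-entropy expansive} on $\Lambda_Y$ if, for each $x\in\Lambda_Y$, the set $\{y:|y_n-x_n|\le\rho\ \forall n\in\mathbb Z\}$ has zero entropy. In that case~\cite[Theorem 3.5]{B}, applied to $\phi_T$, gives
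\begin{equation}\label{e.bowen}
Th_\mu(f)\le H_\mu(\cA)
\end{equation}
for every invariant $\mu$ and every partition $\cA$ into sets of $d_T$-diameter at most $\rho$. Countable partitions are allowed, by approximation. If $\rho$ is uniform in $Y$, metric entropy is upper semi-continuous in $(Y,\mu)$, so maximal measures exist. By~\eqref{e.bowen}, $\cov(\Lambda_Y,T)\ge e^{h(Y)T}$. Also, for a maximal measure $\mu$ and a Borel set $H$,
\begin{equation}\label{e.big}
h(Y)T\le\log2+\mu(H)\log\cov(H,T)+(1-\mu(H))\log\cov(\Lambda_Y,T).
\end{equation}

\subsection{Scaled linear Poincar\'e flow}\label{ss.poincare}
For a regular $x\in\Lambda_Y$ let $G_x=F_x\cap Y(x)^\perp$ and $\cN_x=E_x\oplus G_x$. Let $\|\cdot\|$ be the largest of the lengths of the components in $E_x$, $G_x$ and $\RR Y(x)$. Define $A_x:\cN_x\to\cN_{x_1}$ and $\ell_x:\cN_x\to\RR$ by
$$\tfrac{v(x)}{v(x_1)}Df_xw=A_xw+\ell_x(w)\hat Y(x_1).$$
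Then $A$ preserves $E$ and $G$. Put $a(x)=\|A_x|_E\|$ and $b(x)=\|(A_x|_G)^{-1}\|$. By (N1),
\begin{equation}\label{e.ab}
a\le\tfrac1{16}\min\Big\{1,\frac{v(x)}{v(x_1)}\Big\},\quad b\le\frac{v(x_1)}{v(x)\,m(Df|_F)},\quad b\le\frac{v(x_1)^2}{16\,v(x)^2},\quad ab\le\tfrac1{16}.
\end{equation}
If $\dim F=2$, then $\|A_x\|=1/b(x)=|\det Df|_F|\,v(x)^2/v(x_1)^2$.

Fix a large $K$ bounding $1/a$, $b^{\pm1}$, $\|\ell\|$ and the ratios $v(x_t)/v(x)$ for $|t|\le2$. Given $\eta>0$, if $\cU$, $w\in\cN_x$ and $t$ are small enough, uniformly in $x$, then
\begin{equation}\label{e.local}
\begin{split}
&\phi^Z_{1+t}(x+v(x)w)=x_1+v(x_1)\big(A_xw+(t+\ell_x(w))\hat Y(x_1)+R\big),\\
&\|R\|\le\eta(\|w\|+|t|)+K\vep/v(x_1).
\end{split}
\end{equation}
Indeed, $\phi^Z_{1+t}-\phi_{1+t}=O(\vep)$ by Gronwall's inequality, $D\phi_{1+t}$ is uniformly close to $Df_x$ near $x$, and $x_{1+t}-x_1=tY(x_1)+O(t^2v(x_1))$.

If $|y-x|/v(x)$ is small, $Y$ is almost constant at this scale. So the local orbit of $y$ has a unique \emph{crossing} $x+v(x)w$ with $w\in\cN_x$, and both $\|w\|$ and the time needed to reach it are $O(|y-x|/v(x))$. By~\eqref{e.local} with $Z=Y$, the crossing $w'$ at $x_1$ occurs a time $1+O(\|w\|)$ later, and
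\begin{equation}\label{e.cross}
\|w'-A_xw\|\le C\eta\|w\|.
\end{equation}

The sensitivity of an orbit to perturbations is measured by the weight
$$\omega(x)=\sup_{k\ge0}\frac1{v(x_k)}\prod_{i=0}^{k-1}2b(x_i)=\max\Big\{\frac1{v(x)},\,2b(x)\omega(x_1)\Big\}.$$
By~\eqref{e.ab}, the $k$-th term is at most $8^{-k}V/v(x)^2$. Thus $\omega$ is continuous in $(Y,x)$ at regular points, and
\begin{equation}\label{e.omega}
1/v\le\omega\le V/v^2,\qquad a(x)\omega(x)\le\tfrac12\omega(x_1),\qquad b(x)\omega(x_1)\le\tfrac12\omega(x).
\end{equation}

\subsection{Shadowing}
A regular orbit segment $(x,T)$ in $\Lambda_Y$, with $T\in\mathbb N$, is \emph{good} if $\prod_{i=n}^{T-1}4b(x_i)\le1$ for $0\le n<T$. Final parts of good segments are good, and so is the union of two consecutive good segments. Orbits of $Z$ near that of $x$ are described by
\begin{equation}\label{e.orbit}
\phi^Z_{1+t_n}(x_n+v(x_n)w_n)=x_{n+1}+v(x_{n+1})w_{n+1},\qquad w_n\in\cN_{x_n}.
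\end{equation}

\begin{definition}
Given $\zeta>0$, put $W_n=\zeta(2^{-n}+2^{n-T})+8K\vep\omega(x_n)$. A good segment $(x,T)$ is \emph{synchronous} for $Z$ if:
\begin{itemize}
\item $8K\vep\omega(x_n)\le\zeta$ for $0\le n\le T$;
\item whenever $(w_n,t_n)_{0\le n<T}$ satisfies $\|w_n\|\le W_n$, $|t_n|\le2KW_n$, and~\eqref{e.orbit} for $n<T-1$, all the sums $|t_0+\dots+t_n|$ are at most $10K\zeta$.
\end{itemize}
\end{definition}

Summing the bounds on $|t_n|$ gives a sufficient condition, which always holds if $Z=Y$:
\begin{equation}\label{e.cheap}
8K\vep\sum_{n=0}^T\omega(x_n)\le\zeta .
\end{equation}

\begin{lemma}\label{l.shadow}
Let $0<\rho<1$ and $\hat\rho=\rho/(100V)$. If $\zeta$ is small, every regular point of $\Lambda_X$ has an open neighborhood, called a \emph{box}, such that the following holds for any finite family of boxes once $\cU$ is small. Let $(x^j,T_j)$, $j\in\mathbb Z/k\mathbb Z$, be synchronous segments, each ending in a box in which the next one starts. Then there are $y\in\Lambda_Z$ and $0=s_0<\dots<s_k$ with $\phi^Z_{s_k}(y)=y$,
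$$|s_{j+1}-s_j-T_j|\le\hat\rho\quad\text{and}\quad|\phi^Z_{s_j+t}(y)-x^j_t|\le\hat\rho\,v(x^j_t)\ \text{ for }0\le t\le T_j.$$
\end{lemma}

The proof is in Appendix~\ref{s.app}. A \emph{loop} is a good segment with both ends in one box.

\begin{corollary}\label{c.loops}
Let $\cE$ be a $(T,\rho/2)$-separated set of synchronous loops of length $T$ at one box. Among the points that shadow words of length $k$ in $\cE$, at least $(\#\cE/4)^k$ are $(k(T+1),\rho/4)$-separated for $Z$. Hence $\#\cE\le4e^{h(Z)(T+1)}$.
\end{corollary}

\begin{proof}
The sequence $(\lfloor s_j/\hat\rho\rfloor)_j$ takes at most $4^k$ values. Two words with the same value that differ in the $j$-th letter give orbits at distance at least $\rho/2-3\rho/100$ at some time $s_j+t$.
\end{proof}

\section{Entropy expansiveness}\label{s.exp}

We need a scale that is uniform in $Y$, without hyperbolicity of the singularities. As in~\cite{Y}, we show that the distance between nearby orbits grows across a sojourn.

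\begin{proposition}\label{p.exp}
For every small $r$ there is $\rho_0>0$ such that, for $Y\in\cU$ and $x\in\Lambda_Y$, the set $\Gamma=\{y:|y_n-x_n|\le\rho_0\ \forall n\in\mathbb Z\}$ has zero entropy. If $v(x_n)\ge r$ for infinitely many $n\ge0$, then $\Gamma$ lies in a compact arc of the orbit of $x$.
\end{proposition}

\begin{proof}
Fix a small $\vartheta>0$. A \emph{displacement} is either the sequence $u_n=Y(x_n)$, or a sequence $u_n=y_n-y_n'$ where both orbits stay $\rho_1$-close to that of $x$. It is bounded, and $|u_{n+1}-Df_{x_n}u_n|\le\eta|u_n|$ with $\eta\ll\vartheta$ if $\rho_1$ and $\cU$ are small. Extend the splitting in (N3) continuously to a neighborhood. For small $r$ we have two facts.

(i) \emph{$|u_n^E|\le\vartheta|u_n^F|$, and so $|u_{n+1}|\ge\frac12m(Df|_F)|u_n|$.} Indeed, by (N1) the opposite inequality would persist backwards and make $u^E$ unbounded.

(ii) \emph{If $v(x_k)\le Kr$ for $n\le k\le n+\tau$, near a non-expanding piece, then either $|u_n|\le Ce^{-(\kappa_i+\lambda-4\delta)\tau}$ or $u_n$ makes an angle $O(\vartheta)$ with $F^1$.} Indeed, by (N3) the inequality $|u^{F^2}|\ge\vartheta|u^{E\oplus F^1}|$ persists forwards, and makes $u^{F^2}$ grow by a factor $e^{\kappa_i+\lambda-4\delta}$ at each step.

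Suppose first that $v(x_n)<r$ for all large $n$. If the piece is expanding, (i) gives $\Gamma=\{x\}$. Otherwise, by (ii), $f^n\Gamma$ is a Lipschitz graph over a bounded subset of the line $F^1$ for large $n$, and $f$ is monotone on it. At any scale, each time separates a bounded number of consecutive pairs of a finite subset of $\Gamma$. So separated sets grow at most linearly, and the entropy is zero.

Now suppose that $v(x_n)\ge r$ for infinitely many $n\ge0$, and let $y\in\Gamma$. At such a time let $w_n$ be the crossing of $y_n$, and put $\Delta_n=v(x_n)^2\|w_n\|$. We claim that $\Delta_{n'}\ge2\Delta_n$ for consecutive such times $n<n'=n+\tau$. Since $\Delta$ is bounded, this gives $\Delta_n=0$ and proves the proposition.

To prove the claim, slide $y$ along its orbit, by a time $O(\rho_0/r)$, so that $y_{n'}$ is the crossing. Fix a small $\beta\ll\rho_1/V$. Assume that
\begin{equation}\label{e.tube}
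|y_k-x_k|\le\beta v(x_k)\qquad\text{for }n\le k\le n'.
\end{equation}
Then the crossings $w_k$ are all defined, and $\|w_k\|=|w_k^G|$ by (i). By~\eqref{e.cross}, $\|w_{k+1}\|\ge\|w_k\|/(2b(x_k))$. So $\Delta_{k+1}\ge8\Delta_k$ by~\eqref{e.ab}, and the claim holds.

Given $\tau_0$, we can choose $\rho_0$ so small that~\eqref{e.tube} holds whenever $\tau\le\tau_0$. Assume it fails. Then $\tau$ is large, so the piece is not expanding. By (N2) and (i),
$$|y_k-x_k|\le C\Delta_{n'}e^{(\kappa_i+2\delta)(n'-k)},\qquad v(x_k)\ge re^{-(\kappa_i+\delta)(k-n)}.$$
Hence $\Delta_{n'}\ge ce^{-(\kappa_i+2\delta)\tau}$. On the other hand, $|Y(x_n)|\ge r$, so $Y(x_n)$ is almost parallel to $F^1$ by (ii). Therefore $w_n\in\cN_{x_n}$ is not, and (ii) gives $\Delta_n\le Ce^{-(\kappa_i+\lambda-4\delta)\tau}$. Since $\lambda>6\delta$, the claim follows when $\tau_0$ is large.
\end{proof}

\section{Counting orbits}\label{s.count}

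Let $P$ be the set of regular $x\in\Lambda_X$ with $\prod_{i=1}^k8b(x_{-i})\le1$ for all $k\ge1$. Let $\mu$ be an invariant measure of $X$ with no mass on the singularities. The bounded coboundary $\log(v\circ f/v)$ has integral zero, so $\int\log(8b)\,d\mu\le-\log2$. By the Pliss lemma, $\mu(P)\ge c_0$ for a uniform $c_0>0$.

The maximal measures of $X$ form a compact set, so there is $r$ with $\mu(v\le r)<c_0$ for all of them. Throughout this section, $\rho\le\rho_0(r)$. Call the boxes $B_1,\dots,B_{N'}$ \emph{sufficient} if every maximal measure of $X$ charges $P\cap\bigcup B_i$. Any finite cover of $\Lambda_X\cap\{v\ge r\}$ by boxes is sufficient.

Fix a sufficient family. A \emph{visit} of $x$ is a time $n>0$ such that $(x,n)$ is good and $x_n\in\bigcup B_i$. Let $\cG_T$ be the set of $x\in\Lambda_Y$ with no visit in $(0,T)$.

\begin{lemma}\label{l.gap}
There is $0<h_0<h(X)$ such that $\cov(\cG_T,T)\le Ce^{h_0T}$ for all $Y$ near $X$ and all $T$.
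\end{lemma}

\begin{proof}
Otherwise there are $Y_j\to X$, $T_j\to\infty$ and $(T_j,\rho/2)$-separated sets $\cE_j\subset\cG_{T_j}$ whose exponential growth rate is at least $h(X)$. Let $\nu$ be a limit of the averages $\nu_j$ of the Dirac masses at $x_n$, for $x\in\cE_j$ and $0<n<T_j$. Misiurewicz's proof of the variational principle applies to a convergent sequence of maps, and shows that $\nu$ is a maximal measure of $X$. Choose a compact $P_0\subset P\cap\bigcup B_i$ with $\nu(P_0)>0$.

Fix $m$. There is an open $\Omega$, with $P_0\subset\Omega\subset\bigcup B_i$, such that $\prod_{i=1}^k4b(y_{-i})\le1$ for $k\le m$, $y\in\Omega\cap\Lambda_{Y_j}$ and $j$ large. Let $x\in\cE_j$ and $x_n\in\Omega$. Since $n$ is not a visit, \eqref{e.ab} gives $m<k\le n$ with $v(x_{n-k})<V2^{-k}$. The speed changes by a factor at most $K$ per step. So $v\le V2^{-m/2}$ on a proportion at least $c$ of $[n-k,n]$, with $c$ independent of $m$. These intervals have a subfamily with the same union and overlap at most two. Therefore $\nu_j(\Omega)\le C\nu_j(v\le V2^{-m/2})$, and in the limit $\nu(P_0)\le C\nu(v\le V2^{-m/2})$. This is false for large $m$.
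\end{proof}

\begin{proposition}\label{p.count}
The function $h$ is lower semi-continuous at $X$. Moreover, let $H\subset\Lambda_Y$ be such that, for $x\in H$, every loop contained in $(x,T)$ is synchronous for $Z$. Then $\cov(H,T)\le CT^{N'-1}e^{h(Z)T}$.
\end{proposition}

\begin{proof}
Cut $(x,T)$ at its first visit, then at its last visit to the same box, then at the next visit, and so on. This gives $k\le N'$ loops, possibly of length zero, separated by $k+1$ gaps. Since consecutive good segments form a good segment, a gap of length $n$ starts in $\cG_n$. Covering numbers are submultiplicative under this cutting.

Suppose that the loops of length $n$ that occur have covering number at most $Ce^{h_1n}$, where $h_1>h_0$. Given the gap lengths, there are at most $(T+1)^{N'-1}$ choices of loop lengths. The sum over gap lengths is geometric, by Lemma~\ref{l.gap}. So the total is at most $CT^{N'-1}e^{h_1T}$, with $C$ bounded as long as $h_1-h_0$ is bounded below.

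Take $Y=X$ and $h_0<h_1<h(X)$. As $\cov(\Lambda_X,T)\ge e^{h(X)T}$, some $(n,\rho/2)$-separated set of loops at one box has more than $4e^{h_1(n+1)}$ elements. These finitely many loops satisfy~\eqref{e.cheap} for $Z$ near $X$, so $h(Z)>h_1$ by Corollary~\ref{c.loops}. This proves lower semi-continuity. The same corollary now lets us take $h_1=h(Z)$ for the set $H$.
\end{proof}

Taking $Z=Y$ gives $\cov(\Lambda_Y,T)\le CT^{N'-1}e^{h(Y)T}$. By~\eqref{e.big}, every maximal measure $\mu$ of $Y$ then satisfies
\begin{equation}\label{e.half}
\mu(H)\ge\tfrac12\quad\Longrightarrow\quad\cov(H,T)\ge cT^{1-N'}e^{h(Y)T}.
\end{equation}

\begin{lemma}\label{l.gibbs}
For every ergodic maximal measure $\mu$ of $Y$, Borel set $H$ and $L\ge1$,
$$\mu(H)\le CL\big(\cov(H,L)e^{-h(Y)L}\big)^{1/N'}.$$
\end{lemma}

\begin{proof}
Let $q=\mu(H)/(3L)>0$ and $k=\lceil qT\rceil$. For large $T$, on a set of measure at least $\frac12$, the segment $(x,T)$ contains $k$ disjoint subsegments of length $L$ starting in $H$. Their positions can be chosen in at most $\binom Tk\le(e/q)^k$ ways. The remaining lengths $T_0,\dots,T_k$ add up to $T-kL$, and $\prod(1+T_i)\le q^{-k-1}$ by the arithmetic-geometric mean inequality. So the covering number of this set is at most
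$$Cq^{1-N'}e^{h(Y)T}\big(Cq^{-N'}\cov(H,L)e^{-h(Y)L}\big)^k.$$
Let $T\to\infty$. By~\eqref{e.half}, the last bracket is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $Y=X$ and $h=h(X)$. Suppose that the flow has infinitely many ergodic measures of maximal entropy, and pick an $f$-ergodic component $\mu_l$ of each. Let $P^*$ be the set of $x\in\Lambda_X\cap\bigcup B_i$ such that $(x_{-n},n)$ is good for all $n$. We may assume that $I=\{i:\mu_l(P^*\cap B_i)>0\}$ does not depend on $l$. By ergodicity, any two boxes of $I$ are joined by a good segment. Using these fixed segments to return, the proof of Corollary~\ref{c.loops} shows that good segments of length $T$ between boxes of $I$ have covering number at most $Ce^{hT}$.

Let $p(x)=\min\{n\ge0:x_{-n}\in P^*\}$. Since $\{p=n\}\subset f^n\cG_n$, Lemmas~\ref{l.gap} and~\ref{l.gibbs} give $\mu_l(p=n)\le Ce^{-cn}$ for all $l$. Up to a null set, $\{p=i,\ p\circ f^T=j\}$ has covering number at most $e^{hT+C(1+i+j)}$. We obtain a partition $\cA_T$, of $d_T$-diameter at most $\rho$, such that $\bar\mu=\frac1k\sum_{l\le k}\mu_l$ satisfies $H_{\bar\mu}(\cA_T)\le hT+C$, with $C$ independent of $k$ and $T$.

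Choose compact sets $K_l$, with $\mu_l(K_l)>\frac23$, of points that are generic for the $l$-th measure of the flow and have $v(x_n)\ge r$ for infinitely many $n\ge0$. By Proposition~\ref{p.exp} and compactness, points of different $K_l$, $l\le k$, get more than $\rho$ apart within a time $\pm m$. For large $T$, most points for $\mu_l$ spend more than half of $[m,T-m]$ in $K_l$. Such points lie in different atoms of $\cA_T$ for different $l$. With~\eqref{e.bowen}, this gives $H_{\bar\mu}(\cA_T)\ge hT+\log k-o(1)$, which is absurd for large $k$. So $N<\infty$.

An ergodic flow has an ergodic time-$t$ map for all but countably many $t$. So we can normalize $X$ in such a way that these $N$ measures are exactly the ergodic maximal measures of $f$. One box for each of them is then sufficient, and we take $N'=N$.
\end{proof}

From now on we keep this normalization, and $N'=N$.

\section{H\"older continuity of topological entropy}\label{s.holder}

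Theorem~\ref{B} follows from an integrability property of the weight.

\begin{proposition}\label{p.Lp}
Let $0<p<\gamma/N$. If $\delta$ is chosen small enough, then $\int\omega^p\,d\mu\le C$ for all $Y$ near $X$ and all ergodic maximal measures $\mu$ of $Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $p=\alpha$ and let $\mu$ be such a measure. Since $(\sum\omega)^\alpha\le\sum\omega^\alpha$, condition~\eqref{e.cheap} fails on a set of measure at most $CT\vep^\alpha$. This is at most $\frac12$ for some $T$ comparable to $\vep^{-\alpha}$. By~\eqref{e.half} and Proposition~\ref{p.count},
$$cT^{1-N}e^{h(Y)T}\le CT^{N-1}e^{h(Z)T}.$$
Thus $h(Y)-h(Z)\le C\vep^\alpha(1+(N-1)|\log\vep|)$. If $N>1$, start from a slightly larger $\alpha$ to absorb the logarithm. Finally, exchange $Y$ and $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.Lp}]
Choose $q<\gamma/h(X)$ and $\eta>0$ with $q(h(X)-2\eta)>pN$. We claim that, for large $D$ and $L=\lfloor qD\rfloor$, there is a set $H$ with
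\begin{equation}\label{e.tail}
\{\omega\ge e^D\}\subset\bigcup_{i=0}^Lf^iH,\qquad\cov(H,L)\le Ce^{\eta L}.
\end{equation}
Given this, Lemma~\ref{l.gibbs} and the bound $h(Y)\ge h(X)-\eta$ yield $\mu(\omega\ge e^D)\le CL^2e^{-(h(X)-2\eta)L/N}$, and the proposition follows.

Call a segment \emph{slow} if $v\le K^2r$ along it. A slow segment is determined within $\rho$ by its approximate positions at times $\rho/(8K^2r)$ apart. So we can fix $r$ such that slow segments of length $n$ have covering number at most $Ce^{\eta n/2}$. If $\omega(y)\ge e^D$, then $y$ lies in a sojourn, by~\eqref{e.omega}. When this sojourn has more than $L$ elements, $y$ lies on a slow segment of length $L$, whose initial point we put in $H$.

Otherwise $y=x_n$, where the sojourn of $x$ is $\{1,\dots,\tau-1\}$ and $\tau\le L+1$. By~\eqref{e.ab} and (N2), $(v\omega)(x_k)\le\max\{1,e^{\kappa_i+2\delta}(v\omega)(x_{k+1})\}$ during the sojourn. Also $(v\omega)(x_\tau)\le V/r$ and $v(x_n)\ge re^{-(\kappa_i+\delta)n}$. Therefore
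\begin{equation}\label{e.depth}
e^D\le\omega(y)\le Ce^{(\kappa_i+2\delta)\tau}.
\end{equation}
If $q\kappa<1$, choose $\delta$ with $q(\kappa+3\delta)<1$. Then~\eqref{e.depth} is impossible for large $D$, and the claim is proved.

There remains the case $q\kappa\ge1$, in which $\dim F=2$ and $\chi(q-1/\kappa)<1$. Choose $\delta$ with
$$(\chi+3\delta)\Big(q-\frac1{\kappa+2\delta}\Big)+8\delta q<1,\qquad\text{and put}\quad\Delta_n=e^{-(\chi+3\delta)(L-n)-5\delta L}.$$
Call $n\le L$ a \emph{binding time} if $r\le v(x_n)\le Kr$ and $x_n$ is within $\Delta_n$ of a point $z$ in the local unstable manifold of a Lorenz piece. Since $3\delta q<1$, the piece in~\eqref{e.depth} is a Lorenz piece, and $\tau\ge D/(\kappa+2\delta)-C$. By (N4), $x_\tau$ is within $Ce^{-D+3\delta\tau}$ of its unstable manifold. By the choice of $\delta$, either $\tau>L$ or $\tau$ is a binding time.

Let $n$ be a binding time, and $n'>n$ the first time with $v(x_{n'})^2<L^2\Delta_{n'}$. For $n\le k<\min\{n',L\}$, induction with~\eqref{e.cross} and (N1) shows that the orbit of $z$ has crossings $w_k$ with
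$$\|w_k\|\le C\Delta_ne^{(\chi+2\delta)(k-n)}/v(x_k)^2\le CL^{-2}.$$
The total time shift is $O(1/L)$. So $x$ follows the orbit of $z$ within $\rho/10$ up to time $\min\{n',L\}$.

If $n'<L$, then $v(x_{n'})^2<L^2e^{-5\delta L}$. This happens near a Lorenz piece, since near the other pieces (N2) gives $v(x_{n'})\ge re^{-2\delta L}$. Either this sojourn lasts until time $L$, or the orbit exits at a time $n'+m\le L$. In the second case $r\le v(x_{n'})e^{(\lambda_2+\delta)m}$, so $m\ge cL$. By (N4) and $\lambda_1+\lambda_2\le\chi$, the distance from the exit point to the unstable manifold is at most
$$Cv(x_{n'})e^{(\lambda_1+\delta)m}\le Cv(x_{n'})^2e^{(\chi+2\delta)m}\le CL^2e^{-\delta m}\Delta_{n'+m}\le\Delta_{n'+m}.$$
So $n'+m$ is again a binding time.

Hence $(x,L)$ splits into a bounded number of segments, each of which is slow or follows the orbit of some $z$. The points $z$ lie on finitely many orbit arcs of bounded duration, so segments of the second kind have bounded covering number. Summing over the cutting times, the set of these points $x$ has covering number at most $CL^Ce^{\eta L/2}$. Adding it to $H$ proves~\eqref{e.tail}.
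\end{proof}

\section{Differentiability of topological entropy}\label{s.diff}

Throughout this section $N=1$ and $\gamma>1$. We use Proposition~\ref{p.Lp} with some $p>1$.

\begin{proof}[Proof of Theorem~\ref{C}]
The form $\theta$ is invariant under the flow of $X$. So, for $w\in G_x$ and $w'=A_{x_{-1}}^{-1}w$, we have $\theta(v(x)w)=\theta(v(x_{-1})w')-\ell(w')$. Iterate this, using $\prod_{i=1}^kb(x_{-i})\le2^{-k}v(x)\omega(x_{-k})$. The remainder tends to zero along returns to a set where $\theta$ and $\omega$ are bounded. Thus $\|\theta_x\|\le C\sum_{k\ge0}2^{-k}\omega(x_{-k})$, and $\theta\in L^1(\mu)$.

Let $Y_j,Z_j\to X$ and $\vep_j=\|Z_j-Y_j\|_1$. Along a subsequence, $(Z_j-Y_j)/\vep_j$ converges uniformly to a field $\xi$. Dividing $Z_j$ by $1+\vep_j\int\theta(\xi)d\mu$ divides its entropy by the same number, and reduces us to the case $\int\theta(\xi)d\mu=0$. By symmetry, it suffices to prove
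\begin{equation}\label{e.goal}
\liminf_j\,(h(Z_j)-h(Y_j))/\vep_j\ge0 .
\end{equation}

\emph{The linear problem.} Let $\Xi(x)=\int_0^1\Phi_{1-s}\xi(x_s)ds$. Along a regular orbit of $X$, consider
\begin{equation}\label{e.lin}
w_{n+1}=A_{x_n}w_n+(t_n+\ell_{x_n}(w_n))\hat X(x_{n+1})+\Xi(x_n)/v(x_{n+1}),\qquad w_n\in\cN_{x_n}.
\end{equation}
Sum the $E$ components from the past and the $G$ components from the future. By~\eqref{e.omega}, this gives a solution $w_n=w(x_n)$, $t_n=t(x_n)$ with $\|w\|,|t|\le C\omega$. Again by~\eqref{e.omega}, any solution on $[0,m]$ with $\|w_n\|\le C_1\omega(x_n)$ satisfies
\begin{equation}\label{e.uniq}
|t_n-t(x_n)|\le C(2^{-n}+2^{n-m})\omega(x_n).
\end{equation}
Multiply~\eqref{e.lin} by $v(x_{n+1})$ and apply $\theta$. This shows that the integrable function $t(x)+\int_0^1\theta(\xi)(x_s)ds$ is the coboundary of $\theta(vw)$. Hence $\int t\,d\mu=0$.

\emph{The nonlinear problem.} Let $\mu_j$ be an ergodic maximal measure of $Y_j$. By semi-continuity and uniqueness, $\mu_j\to\mu$. For regular $x\in\Lambda_{Y_j}$, let $S_j(x)$ be the supremum of $|t_0+\dots+t_{m-1}|/(m\vep_j)$ over the solutions of~\eqref{e.orbit} on $[0,m]$ with $\|w_n\|,|t_n|\le C_1\vep_j\omega(x_n)$. Here $C_1$ is a large constant, and $S_j(x)=0$ if there is no solution. The functions $S_j$ are bounded in $L^p(\mu_j)$.

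If $x^j\in\Lambda_{Y_j}$ tends to a regular point $x$, these solutions, divided by $\vep_j$, accumulate on solutions of~\eqref{e.lin}. This follows from~\eqref{e.local} for $Y_j$ and variation of constants. Realize $\mu_j\to\mu$ as almost sure convergence, by Skorokhod's theorem. Uniform integrability and~\eqref{e.uniq} give
$$\limsup_j\int S_j\,d\mu_j\le\int\Big|\frac1m\sum_{n<m}t(x_n)\Big|d\mu+\frac Cm .$$
By the ergodic theorem, the right side tends to $0$ as $m\to\infty$.

Fix $R>0$ and $1<p'<p$, and let $T=\lfloor R/\vep_j\rfloor$. For large $m$ and then large $j$, Markov's inequality gives a set $H_j$ with $\mu_j(H_j)\ge\frac12$ on which
$$m\vep_j\sum_{i<T/m}S_j(x_{im})\le K\zeta,\qquad\max_{0\le n\le T}\omega(x_n)\le\vep_j^{-1/p'}.$$
Every loop in $(x,T)$, $x\in H_j$, is synchronous for $Z_j$. Indeed, at distance more than $|\log_2\vep_j|$ from its ends, $2KW_n\le C_1\vep_j\omega(x_n)$. So the blocks $[im,(i+1)m]$ lying in that range contribute at most $K\zeta$ to a partial sum of the $t_n$. The other $O(m+|\log\vep_j|)$ terms contribute at most $6K\zeta+o(1)$.

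By~\eqref{e.half} and Proposition~\ref{p.count}, $e^{h(Y_j)T}\le Ce^{h(Z_j)T}$ with $C$ independent of $R$. So the left side of~\eqref{e.goal} is at least $-C/R$, and $R$ is arbitrary.
\end{proof}

\section{Optimality of the exponent}\label{s.opt}

Throughout this section $X$ is as in Theorem~\ref{D}, $\gamma=\gamma(X)\le1$, and $\cU$ is a given small neighborhood of $X$. All perturbations are made on $M$.

\subsection{Choice of the vector field}
Let $Y_0\in\cU$ be generic and let $O\subset\Lambda_{Y_0}$ be a periodic orbit. We use the following facts, valid for all $Y$ near $Y_0$.
\begin{itemize}
\item[(a)] $\Lambda_Y$ has a unique measure of maximal entropy~\cite[Theorem B]{PYY2}.
\item[(b)] Its periodic orbits are all homoclinically related~\cite[Theorem B]{CY}.
\item[(c)] $W^s(O)$ is dense near $\Lambda_Y$, and transverse homoclinic points are dense in $W^u(O)$~\cite[Theorem 4.1]{CY}.
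\item[(d)] Each singularity $\sigma\in\Lambda_Y$ has $\kappa_\sigma:=-\lambda_1(\sigma)>0$, and $W^s(\sigma)$ meets $W^u(O)$ transversally~\cite[Propositions 2.1 and 2.4]{CY}.
\end{itemize}
We also use the connecting lemma~\cite{H,WX} in this form. If the stable manifold of a hyperbolic critical element accumulates on an unstable separatrix, they can be connected by a $C^1$ small perturbation supported in an arbitrarily thin tube around a compact arc of the separatrix. Let $\chi(O)$ be the positive Lyapunov exponent of $O$.

\begin{lemma}\label{l.prep}
There is $Y\in\cU$, with a singularity $\sigma$ and a periodic orbit $O$, such that (a)--(d) hold and:
\begin{itemize}
\item $h(Y)q_0<\gamma$, where $q_0=1/\kappa_\sigma+1/\chi(O)$;
\item $Y$ is linear in a smooth chart at each singularity of $\Lambda_Y$, and the return map of $O$ is linear in a chart;
\item all unstable separatrices in $\Lambda_Y$ lie in $W^s(O)$.
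\end{itemize}
\end{lemma}

\begin{proof}
First we find a field arbitrarily near $X$ with $\chi(O)$ arbitrarily near $\chi$. The rate $\chi$ is attained by an ergodic measure. If this measure is not a Dirac mass at a singularity, it charges $P$, and we close a long typical loop by Lemma~\ref{l.shadow} with small $\rho$. If it is the mass at $\sigma'$, pass to a nearby generic field. By (c), (d) and the inclination lemma, $W^s(\sigma')$ is dense near the attractor, so the connecting lemma creates a homoclinic loop of $\sigma'$. Closing up an orbit that passes very near this loop gives a periodic orbit that spends almost all its time near $\sigma'$.

Let $\sigma$ attain $\kappa$. Multiply the field by a bump function equal to $1+\eta$ near $\sigma$ and to $1$ outside the $r$-ball about $\sigma$. This perturbation has $C^1$ size $O(\eta)$ and $C^0$ size $O(r)$, and $\eta>0$ can be fixed in advance in terms of $\cU$. It multiplies $\kappa_\sigma$ by $1+\eta$. For small $r$ it does not affect $O$, and by Theorem~\ref{B} it changes the entropy as little as we wish. This gives the first item, which is an open condition.

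Now pass to a generic field, and then linearize by small perturbations. Finally, connect the separatrices to $W^s(O)$ one at a time, using (c). The tubes can be chosen to avoid $O$, the singularities and the earlier connections.
\end{proof}

In the chart at any singularity $\sigma$, the field is $\dot u=\lambda_2u$, $\dot z=-\kappa_\sigma z$, $\dot y=Sy$, with $y$ along $E$. Let $Q_\sigma=\{|u|,|z|,|y|\le1\}$. Scale the charts so that $F$ is close to the $(u,z)$-plane on $2Q_\sigma$, and so that neither $O$ nor a separatrix that has left its own cube $2Q_\sigma$ meets any of these cubes. Since $Y\in F$, orbits of $\Lambda_Y$ enter $Q_\sigma$ through $|z|=1$ and exit through $|u|=1$. Such a \emph{passage} lasts a time $\kappa_\sigma^{-1}\log(1/|z|)$, where $z$ is its \emph{exit coordinate}. At the exit, $|y|\le C|z|$.

Fix $q>q_0$ with $\gamma':=h(Y)q<\gamma$. We apply Sections~\ref{s.pre}--\ref{s.count} with $Y$ in place of $X$, and with $\rho$ small compared to the cubes. Normalize so that all periods are irrational and $\lambda(q-q_0)>4q\log4$; this is possible because $q/q_0$ is unchanged by scaling. Let $\mu$ be the maximal measure, and $B$ a box with $\mu(B\cap P)>0$.

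\subsection{Frequency of deep passages}

\begin{lemma}\label{l.deep}
For some arbitrarily large $D$, there is a loop at $B$ of length at most $qD$ containing a passage near $\sigma$ with $|z|=e^{-D}$.
\end{lemma}

\begin{proof}
A typical $x\in B\cap P$ is backward recurrent and has $v(x_{-t})\ge c2^{-t/4}$ for $t\ge0$. Closing the loops $(x_{-T},T)$ gives periodic points $p$ arbitrarily near $x$ with $v(p_{-t})\ge c'2^{-t/4}$, where $c'$ is independent of $p$. If $p$ is near enough, then $p\in B$ and
\begin{equation}\label{e.pliss}
\prod_{i=1}^k4b(p_{-i})<1\qquad\text{for all }k\ge1.
\end{equation}
This follows from~\eqref{e.ab} for large $k$, and from continuity for the others.

By (b) and (d), the unstable manifold of the orbit of $p$, which lies in $\Lambda_Y$, crosses $W^s(\sigma)$. So it contains an arc in the exit face of $Q_\sigma$ that is tangent to $F$, parametrized by $z$, and ends on a separatrix. The flow carries this arc to one that ends transversally on $W^s_{loc}(O)$. By (b) and (c), each branch of $W^u(O)$ crosses the stable manifold of the orbit of $p$. Now use the inclination lemma and the linearity of the return map. For a sequence $D\to\infty$, the point of the arc with $|z|=e^{-D}$ reaches a fixed compact part of that stable manifold after a time $D/\chi(O)+O(1)$. During this time, areas in $F$ grow by a factor at least $ce^D$.

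Start a segment of this orbit in $B$, a bounded time before the passage. After it reaches that compact set, let it run for a further time $(q-q_0)D/2+O(1)$, and end it in a fixed small neighborhood of $p$. Its length $L\le qD$ can be taken to be an integer, because the period of $p$ is irrational.

Outside the passage the speed is bounded below, independently of $D$. So for $n$ outside the passage, $\prod_{i=n}^{L-1}4b(x_i)\le1$, by~\eqref{e.ab} if $L-n$ is large and by~\eqref{e.pliss} otherwise. For $n$ in the passage, linearity shows that the product of the $b(x_i)$ up to the exit is at most $Ce^D$. Hence
$$\prod_{i=n}^{L-1}4b(x_i)\le C\,4^{qD}e^{D}e^{-D}e^{-\lambda(q-q_0)D/4}\le1 .$$
So the segment is good.
\end{proof}

\begin{lemma}\label{l.lower}
If $(x,L)$ is a loop at $B$, then $\Omega=\{y:d_L(x,y)\le\rho\}$ has $\mu(\Omega)\ge ce^{-h(Y)L}$.
\end{lemma}

\begin{proof}
Write $h=h(Y)$. Let $M_j\le Ce^{hj}$ be the largest size of a $(j,\rho/2)$-separated set of loops of length $j$ at $B$, with $M_0=1$. The cutting in Proposition~\ref{p.count} gives $e^{hT}\le C\sum_{j\le T}(T-j+1)e^{h_0(T-j)}M_j$. So, for small $c$, the set $J=\{j:M_j\ge ce^{hj}\}$ has bounded gaps.

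Let $\cE_T$ be a maximal $(T,\rho/6)$-separated subset of $\Lambda_Y$. By Theorem~\ref{A}, $e^{hT}\le\#\cE_T\le Ce^{hT}$. For $j\in J$ with $j\le T-L-C$, choose $j'\in J$ with $T-C\le j+L+j'\le T-3$. Shadow a loop of length $j$, then $(x,L)$, then a loop of length $j'$. This gives at least $ce^{h(T-L)}$ points that are $(T,\rho/3)$-separated. Their nearest points in $\cE_T$ are distinct and lie in $f^{-j}\Omega$. So for large $T$, the averages of the Dirac masses along the segments of $\cE_T$ give the closed set $\Omega$ mass at least $ce^{-hL}$. Their limits are maximal measures, hence equal to $\mu$.
\end{proof}

\subsection{Shortening periodic orbits}
In the rest of this section, $\vep$ is a free small parameter.

\begin{lemma}\label{l.short}
There is $Z\in\cU$, with $\|Z-Y\|_0\le C\vep$, and an injection of the periodic orbits of $\Lambda_Y$ into those of $\Lambda_Z$, with the following properties. An orbit of period $T$ having $n$ passages with $|z|\le\vep$ goes to one of period at most $e^{C\vep}T-cn$. A family of orbits bounded away from the singularities goes to such a family. In the one-sided case, $Z=Y+\vep\xi_0$ with a fixed smooth $\xi_0$.
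\end{lemma}

\begin{proof}
Take a smooth $\varphi(u,y)\ge0$ supported in $\{1<|u|<2,\ |y|<1\}$, with $\varphi(\pm\frac32,0)>0$. In each chart put $\xi=-g(z)\varphi(u,y)\partial_z$, with $g$ as follows.
\begin{itemize}
\item In general, $g(z)=\iota\vep g_0(z/\vep)$ with $\iota>0$ small and fixed. Here $g_0$ is smooth with compact support, $0\le g_0(z)/z\le1$, and $g_0(z)=z$ for $|z|\le2$.
\item In the one-sided case, $g=\vep g_1$, where the bump function $g_1$ equals $1$ near $0$. We orient $z$ so that small non-zero exit coordinates are positive. This persists for nearby fields, since $\Lambda_Y$ varies upper semi-continuously.
\end{itemize}
Let $Y_s=Y+s\xi\in\cU$ for $0\le s\le1$, and $Z=Y_1$. Below, the flow and the splitting are those of $Y_s$. At regular points of $\Lambda_{Y_s}$, define $w^E\in E$ and $w^G\in G$ by
\begin{equation}\label{e.w}
w^E(x)=\int_0^\infty\Phi_t\xi^E(x_{-t})\,dt,\qquad (Y_s\wedge w^G)(x)=-\int_0^\infty\wedge^2\Phi_{-t}(Y_s\wedge\xi^F)(x_t)\,dt .
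\end{equation}
Both are $O(\vep)$ outside the interiors of the cubes $Q_\sigma$. Since $\xi=0$ on $Q_\sigma$, domination gives $w^E=O(\vep|z|)$ at the exit of a passage. At such an exit put $\psi=dz(w^G)/z$. We claim that
\begin{equation}\label{e.psi}
\psi\ge-C\vep\ \text{ always},\qquad\psi\ge c\ \text{ if }|z|\le2\vep .
\end{equation}

For $|z|$ bounded below, $\psi=O(\vep)$. So let $|z|$ be small, and say $u=1$. Evaluate $du\wedge dz$ on the second formula in~\eqref{e.w}. The left side is $\lambda_2\,dz(w^G)+O(\vep|z|)$. The crossing of $1\le u\le2$ contributes $I=\int k(t)g(z(t))\,dt$ to the right side. Here $k\ge0$ and $\int k\ge c$, because the $F$ component of $\partial_z$ is close to $\partial_z$.

In the general case, $z(t)/z$ stays in $[c,1]$ during the crossing. So $I/z\ge0$, and $I/z\ge c$ if $|z|\le2\vep$. The orbit is then within $C|z|$ of a separatrix of $Y$, and follows it to $O$. Since the return map of $O$ is linear, areas grow by a factor at least $c/|z|$ before the orbit meets the support of $\xi$ again. The rest of the integral is therefore $O(\vep|z|)$, which proves~\eqref{e.psi}. In the one-sided case, $I\ge c\vep$, and the same argument bounds the rest by $C\vep(|z|+\vep)$. So $\psi\ge c\vep/z$ with $z>0$, and~\eqref{e.psi} holds again.

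A periodic orbit in $\Lambda_{Y_s}$ is hyperbolic, so it has a local $C^1$ continuation $x_s(t)$, of period $T(s)$. The derivative $w=\partial_sx_s$ satisfies $\dot w=DY_s\,w+\xi$ and $w(t+T)=w(t)-T'Y_s$. Its $E$ component and the bivector $Y_s\wedge w^F$ are periodic, so they are given by~\eqref{e.w}. Thus $w=w^E+w^G+\vartheta Y_s$, where $\vartheta$ increases by $-T'$ over one period.

Outside the cubes, $\vartheta$ changes by $O(\vep)$ on each time interval of length at most one. In $Q_\sigma$, the quantity $dz(w)/z=dz(w^E+w^G)/z-\kappa_\sigma\vartheta$ is constant. So a passage increases $\vartheta$ by $\psi/\kappa_\sigma+O(\vep)$. There are $O(T)$ passages, and an exit point moves with velocity $w^E+w^G+O(\vep)Y_s$. Hence
$$T'=-\sum_{\text{passages}}\frac\psi{\kappa_\sigma}+O(\vep T),\qquad\frac d{ds}\log|z|=\psi+O(\vep)\ \text{ for small }|z|.$$

By~\eqref{e.psi}, the period stays bounded above and the exit coordinates stay bounded away from zero. So any limit of these orbits is a hyperbolic periodic orbit, and the continuation extends to $s=1$. It is injective by local uniqueness. Finally, follow a passage with $|z|\le\vep$ at $s=0$ for as long as $|z|\le2\vep$. It has $\int\psi\,ds\ge c$, whether it reaches $2\vep$ or not. Integrating the formula for $T'$ completes the proof.
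\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Take a loop $(x,L)$ from Lemma~\ref{l.deep}, and let $\Omega$ be as in Lemma~\ref{l.lower}. This loop stays in $\frac12Q_\sigma$ for a time $D/\kappa_\sigma-O(1)$. So every segment of $\Lambda_Y$ that is $2\rho$-close to it has a passage with $|z|\le\vep:=Ce^{-D}$. Put $\nu=\mu(\Omega)/(3L)$. Then $\nu\ge c\vep^{\gamma'}/|\log\vep|$.

By the ergodic theorem, for some arbitrarily large $T$ there is a set of measure at least $\mu(B\cap P)^2/2$ of points $y$ such that $(y,T)$ is a loop at $B$ containing at least $\nu T$ disjoint subsegments of length $L$ starting in $\Omega$. By~\eqref{e.big}, this set contains a $(T,\rho/2)$-separated set $\cE$ with $\#\cE\ge ce^{h(Y)T}$.

By Corollary~\ref{c.loops}, the words of length $k$ in $\cE$ give at least $(\#\cE/4)^k/(CkT)$ distinct periodic orbits of $Y$. Each of them closes up in a time at most $k(T+1)$, during which it makes at least $k\nu T$ passages with $|z|\le\vep$. They are bounded away from the singularities, uniformly in $k$.

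Their images under Lemma~\ref{l.short} have periods at most $k(e^{C\vep}(T+1)-c\nu T)$, and lie in a compact invariant subset of $\Lambda_Z$ without singularities. Such a set is hyperbolic, hence expansive, so its entropy bounds the growth rate of its periodic orbits~\cite{BW}. Letting $k\to\infty$ and then $T\to\infty$, we get
$$h(Z)\ge\frac{h(Y)}{e^{C\vep}-c\nu}\ge h(Y)+\frac{c\,\vep^{\gamma'}}{|\log\vep|}.$$
Since $\gamma'<\gamma$ and $\|Z-Y\|_0\le C\vep$, the theorem follows as $D\to\infty$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l.shadow}}\label{s.app}

On each segment $(x,T)$ put
$$\hat W_n=\max\Big\{\zeta\prod_{i=0}^{n-1}2a(x_i),\ \zeta\prod_{i=n}^{T-1}2b(x_i),\ 8K\vep\omega(x_n)\Big\}.$$
Since the segment is good and synchronous, $\hat W_n\le\min\{\zeta,W_n\}$ and $\hat W_0=\hat W_T=\zeta$. Join the segments into one cyclic pseudo-orbit $(x_n)$, replacing each end point by the next initial point. By~\eqref{e.ab} and~\eqref{e.omega},
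\begin{equation}\label{e.adm}
a(x_n)\hat W_n\le\tfrac12\hat W_{n+1},\qquad b(x_n)\hat W_{n+1}\le\tfrac12\hat W_n .
\end{equation}
In particular, $\hat W_{n+1}/\hat W_n\in[1/K,K]$.

Let $A_n=A_{x_n}$ and $\ell_n=\ell_{x_n}$. At a jump, compose $A_n$ with a linear map close to the identity that takes $E$ and $G$ at $f(x_n)$ isometrically to $E$ and $G$ at $x_{n+1}$. For $w\in\cN_{x_n}$ with $\|w\|\le\hat W_n$, and $|t|\le2K\hat W_n$, write
$$\phi^Z_{1+t}(x_n+v(x_n)w)=x_{n+1}+v(x_{n+1})\big(A_nw+(t+\ell_n(w))\hat Y(x_{n+1})+R_n(w,t)\big).$$
Fix $\eta$ with $2\eta(1+2K)K\le\frac18$. If $\zeta$, the boxes and $\cU$ are small, \eqref{e.local} bounds $\|R_n\|$ by $2\eta(\|w\|+|t|)+2K\vep/v(x_{n+1})$, plus $\zeta/8$ at a jump. Hence $\|R_n\|\le\frac12\hat W_{n+1}$.

Define a continuous map $(w_n,t_n)\mapsto(\tilde w_n,\tilde t_n)$ by
$$\tilde w^E_{n+1}=A_nw_n^E+R_n^E,\qquad\tilde w_n^G=A_n^{-1}(w^G_{n+1}-R_n^G),\qquad\tilde t_n=-\ell_n(w_n)-R_n^0,$$
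where $R_n^0$ is the coefficient of $\hat Y$ in $R_n=R_n(w_n,t_n)$. By~\eqref{e.adm}, it preserves the compact convex set $\{\|w_n\|\le\hat W_n,\ |t_n|\le2K\hat W_n\}$. By Brouwer's theorem it has a fixed point, which is a periodic solution of~\eqref{e.orbit}.

This solution is a periodic orbit of $Z$. By synchrony, its time drift along each segment is at most $10K\zeta$. Since $\|w_n\|\le\zeta$ and $\vep\le\zeta v(x_n)$, Gronwall's inequality gives $|\phi^Z_{s_j+t}(y)-x^j_t|\le C\zeta v(x^j_t)$. For small $\zeta$ these are the required bounds, and the orbit stays in $U$, hence in $\Lambda_Z$.\qed

\end{document}
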